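\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Rm}{\mathcal R}
\newcommand{\tK}{\widetilde K}
\newcommand{\tL}{\widetilde L}
\newcommand{\tD}{\widetilde D}
\newcommand{\tSig}{\widetilde\Sigma}
\newcommand{\bv}{\mathbf v}

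\title[Wild ramification over the Suzuki and Ree curves]
      {Wild Ramification in the Ray Class Fields of the Suzuki and Ree Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Suzuki curve, with $q=2q_0^2$, or the Ree curve, with
$q=3q_0^2$, and let $D$ be the sum of its $\F_q$-rational points. Over
$\F_{q^4}$, respectively $\F_{q^6}$, consider the ray class field of $X$
of modulus $kD$ in which all the other rational points split.
Tafazolian proved that for $k=1$ it is the function field of
Skabelund's maximal cyclic cover of $X$. We show that this equality
holds if and only if
\[
   k\le 2q_0+1\quad\text{(Suzuki)},\qquad
   k\le 3q_0+2\quad\text{(Ree)}.
\]
We also find the exact threshold for the ray class fields of the
Skabelund curves themselves, and deduce the optimal ramification bound
when abelian covers of $X$ are replaced by solvable ones. The proof
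treats Artin--Schreier covers as a modular representation of the Suzuki
or Ree group, and compares their polar parts with Steinberg's tensor
product theorem.
\end{abstract}

\maketitle

\section{Introduction}

A curve over a finite field is called maximal when its number of
rational points attains the Hasse--Weil upper bound. Let $p\in\{2,3\}$,
$s\ge1$, $q_0=p^s$ and $q=pq_0^2$. Let $X/\F_q$ be the Suzuki curve
$\Sm_q$ if $p=2$ and the Ree curve $\Rm_q$ if $p=3$. It becomes maximal
over $\F_{q^d}$, where $d=2p$. Following the construction of Giulietti
and Korchm\'aros \cite{GK}, Skabelund \cite{Skabelund} showed that the
cyclic cover of $X$ given by
\[
       t^m=x^q-x,\qquad m=q-pq_0+1,
\]
is maximal over the same field. Put $K=\F_{q^d}(X)$ and $\tK=K(t)$.

Lauter \cite{Lauter} described $X$ as a ray class field of the
projective line, and the cover $\tK/K$ has a similar description. Let
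$D$ be the sum of the points of $X(\F_q)$ and let
$\Sigma=X(\F_{q^d})\setminus X(\F_q)$. For $k\ge1$ let $L_k$ be the
largest abelian extension of $K$ of conductor at most $kD$ in which
$\Sigma$ splits completely; see \cite{Auer} for such fields. Then
\[
       \tK\subseteq L_1\subseteq L_2\subseteq L_3\subseteq\cdots .
\]
Skabelund established the first inclusion and asked whether it is an
equality. Tafazolian \cite[Thm.~1.1]{Tafazolian} proved that
\begin{equation}\label{eq:tame}
       L_1=\tK
\end{equation}
for every $q$. This accounts for the tamely ramified abelian covers.
We know of no earlier result on $L_k$ for $k\ge2$, where wild
ramification is allowed.

In this paper we find all $k$ for which the equality persists.

\begin{theorem}\label{thm:main}
Let $k\ge1$. For the Suzuki curve, $L_k=\tK$ if and only if
$k\le2q_0+1$. For the Ree curve, $L_k=\tK$ if and only if
$k\le3q_0+2$.
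\end{theorem}

We deduce this from a stronger statement about the Skabelund curve.
Let $\tD$ be the sum of the places of $\tK$ above $D$, and let $\tSig$
be the set of places above $\Sigma$. Let $\tL_k$ be the largest abelian
extension of $\tK$ of conductor at most $k\tD$ in which $\tSig$ splits
completely.

\begin{theorem}\label{thm:cover}
Put
\[
 e_*=\begin{cases}
       (q-1)(2q_0-1),&X=\Sm_q,\\
       (q-1)(3q_0-1)+1=m(3q_0+2),&X=\Rm_q.
     \end{cases}
\]
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:threshold}
One has $\tL_k=\tK$ if and only if $k\le e_*$.

\item\label{it:jump}
In the Suzuki case $\tL_{e_*+1}$ has degree $q^4$ over $\tK$. It is
generated by a root of $\eta^{q^4}+\eta=\tau$, where
\begin{equation}\label{eq:tau}
 \tau=t^{q-1}+t^{-(q-1)(q-2q_0)}+t^{-(q-1)q(2q_0-1)}+t^{-(q-1)q^2}.
\end{equation}

\item\label{it:solvable}
Let $F/K$ be a finite solvable Galois extension, unramified outside
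$D$, in which $\Sigma$ splits completely. If all its ramification
breaks in the upper numbering are smaller than $e_*/m$, then
$F\subseteq\tK$. This fails if breaks equal to $e_*/m$ are allowed.
\end{enumerate}
\end{theorem}

The arguments of \cite{Skabelund,Tafazolian} begin with the Hasse--Weil
bound, which is attained for $k=1$ and forces the extension to be
totally ramified and cyclic. For $k\ge2$ that bound leaves room for
further extensions, and in a close analogue they do exist. On the
projective line over $\F_{q^2}$, the extension $\eta^q-\eta=1/(x^q-x)$
has conductor exponent $2$ at the points of $\F_q$ and splits at the
points of $\F_{q^2}\setminus\F_q$. We use \eqref{eq:tame} for the tame
part of our fields, but the wild part needs another method.

The method is as follows. The Artin--Schreier covers of $\tK$ with
bounded conductor in which $\tSig$ splits form a representation of the
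Suzuki or Ree group in characteristic $p$. If it is nonzero, it has a
simple submodule. We expand a suitable generator of this submodule at
the origin, in Frobenius twists of the powers $t^{-e}$. Steinberg's
theorem restricts the way a Sylow $p$-subgroup can move this expansion.
For $e<e_*$ it forces the two base-$q$ digits of $e$ to add without
carry in base $p$. A second use of Steinberg's theorem shows that no
combination of such powers satisfies the splitting condition.

Section~\ref{sec:prelim} reduces the problem to Artin--Schreier
classes. Section~\ref{sec:modules} describes the simple modules, and
Section~\ref{sec:polar} proves the restriction on the digits. The
extensions that make the bounds sharp are constructed in
Section~\ref{sec:wild}, from a relation equivalent to the vanishing of
polynomials found by Timpanella \cite{Timpanella}. The theorems are
proved in Section~\ref{sec:proof}, and the last section says what
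remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The curves and their Skabelund covers}

Throughout we write
\[
 f=x^q-x,\qquad \theta=pq_0,\qquad R=q^p,\qquad Q=R^2=p^n,\qquad N=R+1 .
\]
Thus $\theta^2=pq$, $n=d(2s+1)$ and $m=1+\theta(q_0-1)>\theta$. The
number $s_0=N/m$ is an integer with $q^{p-1}<s_0<R$. The congruence
$m(q+\theta+1)\equiv4-p\pmod{q-1}$ gives $\gcd(m,q-1)=1$. We put
\begin{equation}\label{eq:e0}
       e_0=(q-1)(\theta-1)=m+q(\theta-2),
\end{equation}
so that $e_*=e_0$ if $p=2$ and $e_*=e_0+1$ if $p=3$.

The Suzuki curve is defined by the first of the equations
\begin{equation}\label{eq:curves}
       y^q-y=x^{q_0}f,\qquad z^q-z=x^{2q_0}f,
\end{equation}
and the Ree curve by both. The following facts can be found in
\cite{HKT,Skabelund,Tafazolian}. We use the letter $D$ also for the set
$X(\F_q)$. It has $N$ points, among them the origin $P_0$ and the pole
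$P_\infty$ of $x$. If $g$ is the genus of $X$, then
\begin{equation}\label{eq:divf}
       \Div(f)=D-NP_\infty,\qquad |\Sigma|=R(2g-2+N).
\end{equation}
In $\tK/K$ the points of $D$ are totally ramified and those of $\Sigma$
split completely. The group $G=\Aut_{\F_q}(X)$ is the simple Suzuki or
Ree group, and is transitive on $D$. The Sylow $p$-subgroup $U$ of the
stabilizer of $P_0$ is transitive on $D\setminus\{P_0\}$. In the Ree
case the lower ramification breaks of $U$ at $P_0$ are $1$, $\theta+1$
and $q+\theta+1$; see \cite{HP}.

In the proofs of \cite[Thms.~3.1 and~4.1]{Skabelund}, Skabelund gives a
vector
\[
       \bv=(v_0,v_1,\dots,v_{3p-3}),\qquad v_0=1,\quad v_1=x,
\]
of functions in $\cL(s_0P_\infty)$, defined over $\F_q$, such that
\begin{equation}\label{eq:hermitian}
       \langle\bv,\bv^R\rangle=f^{s_0},
       \qquad\text{where }
       \langle\mathbf a,\mathbf b\rangle=\sum_{i+j=3p-3}a_ib_j .
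\end{equation}
Powers of vectors are taken coordinatewise. In his notation $\bv$ is
$(1,x,z,w)$ or $(1,x,w_1,w_2,w_3,w_6,w_8)$. Each $v_i$ with $i\ge2$ is
defined by an expression $A^\theta+xB^\theta$ with $A(P_0)=B(P_0)=0$,
so it vanishes at $P_0$ to order at least $\theta$.

\subsection{The tame part}

The count in the next lemma is the one used in
\cite[Thm.~5.2]{Skabelund} and \cite[Prop.~3.3]{Tafazolian}.

\begin{lemma}\label{lem:tame}
The extension $\tL_k/K$ is Galois. If $p\nmid[\tL_k:\tK]$, then
$\tL_k=\tK$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Gal(\tK/K)$ preserves $\tD$ and
$\tSig$. Under the hypothesis, $\tL_k/K$ is tame. Its constant field is
$\F_Q$, since $\Sigma$ splits. Let $\nu$ be its degree, $g'$ the genus
of $\tL_k$, and $N'$ the number of geometric points above $D$. By
Riemann--Hurwitz, $2g'-2+N'=\nu(2g-2+N)$. Hence
\[
       R(2g'-2+N')=\nu|\Sigma|\le R^2+1+2g'R,
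\]
which gives $N'\le N+1$. Some point of $D$ is therefore totally
ramified, so $\tL_k/K$ is cyclic. Thus $\tL_k\subseteq L_1$, and
\eqref{eq:tame} applies.
\end{proof}

\subsection{Artin--Schreier classes}

Let $\cO$ be the ring of functions in $\tK$ that are regular outside
$\tD$. Put $\wp(h)=h^p-h$ and $E=\cO/\wp(\cO)$. The nonzero classes in
$E$ give all cyclic extensions $\wp(\eta)=h$ of degree $p$ that are
unramified outside $\tD$. A place $P\in\tSig$ splits in such an
extension exactly when
\[
       \ev_P(h):=\Tr_{\F_Q/\F_p}h(P)=0.
\]

The function $t$ is a local parameter at the place above $P_0$. Taking
polar parts there gives a map
\[
 \pi:E\longrightarrow
 \cP=\F_Q((t))\big/\bigl(\F_Q[[t]]+\wp\,\F_Q((t))\bigr)
    =\bigoplus_{e\ge1,\ p\nmid e}\F_Q\,t^{-e},
\]
which commutes with the $\F_Q$-automorphisms preserving $\tD$ and this
place. If $\pi(h)=0$, the extension is unramified there. Otherwise the
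largest $e$ occurring in $\pi(h)$ is its ramification break, and its
conductor exponent is $e+1$; see \cite[Prop.~3.7.8]{Stichtenoth}. Since
$\tK$ is maximal, its class number is a power of $R+1$ and is prime to
$p$. So the only everywhere unramified classes are those of constants.

Let $M_e\subseteq E$ be the group of classes that are killed by all the
$\ev_P$, $P\in\tSig$, and whose breaks are all at most $e$. It is
finite, and contains no nonzero constant class. By
Lemma~\ref{lem:tame},
\begin{equation}\label{eq:reduction}
       \tL_k=\tK\quad\Longleftrightarrow\quad M_{k-1}=0.
\end{equation}

We extend scalars from $\F_p$ to $\F_Q$ in $E$, $\cP$, $\pi$ and
$\ev_P$. For a function $h$ and $i\in\ZZ/n\ZZ$ define, in
$E\otimes\F_Q$ or in $\cP\otimes\F_Q$,
\[
       [h]_i=-\sum_{c\in\F_Q^\times}(ch)\otimes c^{-p^i}.
\]
This symbol is additive in $h$, and
\begin{equation}\label{eq:symbols}
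 [ch]_i=c^{p^i}[h]_i\quad(c\in\F_Q),\qquad
 [h^p]_i=[h]_{i+1},\qquad
 \ev_P[h]_i=h(P)^{p^i}.
\end{equation}
For $h=1$ the same formula gives the $n$ primitive idempotents of
$\F_Q\otimes_{\F_p}\F_Q$. Hence the elements $[t^{-e}]_i$, with $e\ge1$
prime to $p$ and $i\in\ZZ/n\ZZ$, form a basis of $\cP\otimes\F_Q$.

\section{The automorphism group and its simple modules}\label{sec:modules}

We first draw two consequences from \eqref{eq:hermitian}.

\begin{lemma}\label{lem:pairing}
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:HP}
For $P\in D\setminus\{P_\infty\}$, the function
$H_P=\langle\bv,\bv(P)\rangle$ has divisor $s_0(P-P_\infty)$.
\item\label{it:conjugates}
For $P\in\Sigma$, the vectors $\bv(P)^{q^\nu}$, $0\le\nu<d$, are
linearly independent over $\F_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H_P=f^{s_0}-\langle\bv,(\bv-\bv(P))^R\rangle$ and $R>s_0$. So
$H_P$ has a zero of order $s_0$ at $P$. As $H_P\in\cL(s_0P_\infty)$,
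this proves \ref{it:HP}.

Let $0\le\nu<p$. For each $P\in D\setminus\{P_\infty\}$ we have
$\langle\bv(P),\bv(P)\rangle=0$, so
\[
 \langle\bv,\bv^{q^\nu}\rangle
 =\langle\bv-\bv(P),(\bv-\bv(P))^{q^\nu}\rangle+H_P+H_P^{q^\nu}.
\]
This function thus vanishes to order at least $q^\nu+1$ at $R$ points,
while its pole order is at most $s_0(q^\nu+1)$. It is therefore zero.
Hence for $P\in\Sigma$ the pairing of $\bv(P)^{q^\nu}$ with
$\bv(P)^{q^{\nu'}}$ vanishes unless $\nu-\nu'\equiv p\pmod d$, in which
case it is a conjugate of $f(P)^{s_0}\ne0$. The Gram matrix is
nonsingular, which proves \ref{it:conjugates}.
\end{proof}

Put $H_{P_\infty}=1$. If $\sigma\in G$ carries the place $P_\infty$ to
$P$, comparison of divisors gives $\sigma(f)=f/(cH_P)^m$ for a unique
$c\in\F_q^\times$, because $\gcd(m,q-1)=1$. Thus $\sigma$ has a unique
lift to $\F_q(X)(t)$, given by
\[
       \sigma(1/t)=cH_P/t;
\]
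compare \cite{Skabelund,BLM}. These lifts define an action of $G$ on
$\tK$, and hence on $E$ and $M_e$. For each $c\in\F_q^\times$, a
diagonal automorphism of \eqref{eq:curves} gives an element
$\sigma_c\in G$ that fixes $P_0$ and satisfies $\sigma_c(t)=ct$.

We use the following theorem of Steinberg \cite[\S12]{Steinberg}; see
also \cite{Sin}. Write $\lambda_j$ for the $j$-th base-$p$ digit of an
integer $\lambda\ge0$, and $W^{(j)}$ for the twist of a module $W$ by
the $p^j$-th power map.

\begin{theorem}[Steinberg]\label{thm:steinberg}
The simple $\overline\F_p[G]$-modules are the $q$ modules
\[
       \bigotimes_{j=0}^{2s}V_{\lambda_j}^{(j)},\qquad 0\le\lambda\le q-1.
\]
Here $V_0$ is trivial and $V_1$ is the natural module, of dimension
$3p-2$, defined over $\F_q$. For $p=3$ the module $V_1$ has a
nondegenerate invariant symmetric bilinear form, and $V_2$ is the
$27$-dimensional kernel of this form on the symmetric tensors in
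$V_1\otimes V_1$.
\end{theorem}

Let $V$ be the $\F_q$-span of the $G$-orbit of $a=1/t$. It is contained
in the span of the $v_i/t$. The simple group $G$ acts nontrivially on
it, so $V$ has a nontrivial composition factor. By
Theorem~\ref{thm:steinberg}, the $v_i/t$ form a basis of $V$, and $V$
is a twist of the natural module. Twisting only permutes the list in
the theorem, so we may take $V_1=V$. For $p=3$ the vector $a$ is
isotropic, since $\sigma_c(a)=c^{-1}a$, and hence $a\otimes a\in V_2$.
Put
\[
 W_\lambda=\F_Q\otimes_{\F_q}\bigotimes_{j=0}^{2s}V_{\lambda_j}^{(j)},
 \qquad
 a_\lambda=\bigotimes_{j=0}^{2s}(a^{\otimes\lambda_j})^{(j)}\in W_\lambda .
\]
The $W_\lambda$ are the simple $\F_Q[G]$-modules. We have
$\dim W_\lambda\le\dim W_{q-1}=R$ and
$\sigma_c(a_\lambda)=c^{-\lambda}a_\lambda$.

For $u\in U$ write $u(a)=\sum_ic_i(u)v_i/t$ with $c_i(u)\in\F_q$. The
function $c_0$ is a homomorphism from $U$ to $\F_q^\times$, so $c_0=1$.
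At $P_0$ we have $x=-f+O(f^q)$. With $\alpha=-c_1$ we get the expansion
\begin{equation}\label{eq:expansion}
       u(1/t)=t^{-1}\bigl(1+\alpha(u)f+O(f^\theta)\bigr),
\end{equation}
in which the second factor is a power series in $f=t^m$.

Let $\cF_\lambda$ be the space of functions on $U$ of the form
$u\mapsto\ell(ua_\lambda)$, where $\ell$ is a linear form on
$W_\lambda$. For $\delta\le p-1$, the space $\cF_\delta$ consists of
the homogeneous polynomials of degree $\delta$ in the $c_i$. Since
$c_0=1$, we have $\cF_0\subseteq\dots\subseteq\cF_{p-1}$.

\begin{lemma}\label{lem:coefficients}
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:span}
The orbit $Ua_\lambda$ spans $W_\lambda$.
\item\label{it:basis}
If each $\phi_j$ runs through a basis of $\cF_{\lambda_j}$, the
products $\prod_{j=0}^{2s}\phi_j^{p^j}$ form a basis of $\cF_\lambda$.
\item\label{it:quadric}
For $p=3$, no nonzero quadratic form of rank less than $7$ in the $c_i$
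vanishes on $U$.
\item\label{it:missing}
If $\delta=\lambda_j+1\le p-1$, then
$\alpha^{\delta p^j}\notin\cF_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line spanned by $\sigma(a_\lambda)$ depends only on
$\sigma(P_\infty)$. These lines, indexed by $D$, span $W_\lambda$. If
\ref{it:span} failed, the line indexed by $P_0$ would lie outside the
span of the others. By transitivity the same would hold for each of the
$N$ lines, contrary to $\dim W_\lambda\le R$.

By \ref{it:span},
$\dim\cF_\lambda=\dim W_\lambda=\prod_j\dim\cF_{\lambda_j}$. The
products in \ref{it:basis} span $\cF_\lambda$, so they form a basis.
For $p=3$ the quadratic forms have dimension $28$ and $\dim\cF_2=27$.
So only the multiples of the invariant form vanish on $U$, which gives
\ref{it:quadric}.

Next, $\alpha\notin\cF_0$ by \ref{it:span}. For $p=3$ we also have
$\alpha^2\notin\cF_1$, by \ref{it:quadric} applied to $c_1^2-c_0\phi$
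with $\phi$ linear. Choose a basis of $\cF_{p-1}$ that contains
$1,\alpha,\dots,\alpha^{p-1}$ and a basis of $\cF_1$. It gives a product
basis of $\cF_{q-1}$. Now $\alpha^{\delta p^j}$ is a member of this
basis, and $\cF_\lambda$ is spanned by other members. This proves
\ref{it:missing}.
\end{proof}

Fix $\lambda$. Consider pairs $(e,i)$ with $e\ge1$ prime to $p$ and
$i\in\ZZ/n\ZZ$. We say that $(e,i)$ has \emph{weight} $\lambda$ if
$ep^i\equiv\lambda\pmod{q-1}$. Then
\begin{equation}\label{eq:kappa}
 e=\Lambda+(q-1)\kappa,\qquad\text{where }
 \Lambda=\sum_{j=0}^{2s}\lambda_{j+i}\,p^j
\end{equation}
and $\kappa\ge0$ is an integer. Here the digits of $\lambda$ are
indexed modulo $2s+1$. We call the pair \emph{carry-free} if
$\kappa_j\le\Lambda_j$ for all $j\ge0$. In that case
$e=(\Lambda-\kappa)+q\kappa<q^2$. For $\lambda=0$ no pair is carry-free.

\begin{proposition}\label{prop:carry-free}
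For every carry-free pair $(e,i)$ of weight $\lambda$ there is a
$G$-homomorphism
\[
       \varphi_{e,i}:W_\lambda\longrightarrow E\otimes\F_Q,
       \qquad \varphi_{e,i}(a_\lambda)=[t^{-e}]_i .
\]
For any $P\in\tSig$, the linear forms $\ev_P\circ\varphi_{e,i}$ are
linearly independent.
\end{proposition}

\begin{proof}
Given $h_{j,\nu}\in V$, for $0\le j\le2s$ and $1\le\nu\le\Lambda_j$,
consider
\[
 \Bigl[\,\prod_{j}\Bigl(\prod_{\nu\le\kappa_j}h_{j,\nu}^q
        \prod_{\nu>\kappa_j}h_{j,\nu}\Bigr)^{p^j}\Bigr]_i .
\]
This is $G$-equivariant and additive in each $h_{j,\nu}$. Multiplying
$h_{j,\nu}$ by $c\in\F_q$ multiplies it by $c^{p^{j+i}}$. So it defines
a homomorphism on $\bigotimes_j(V^{(j+i)})^{\otimes\Lambda_j}$.
Extending scalars and restricting to $W_\lambda$ gives $\varphi_{e,i}$.

Put $\beta(u)=u(a)(P)$ for $u\in U$. By \eqref{eq:symbols},
\[
       \ev_P\varphi_{e,i}(ua_\lambda)=\beta(u)^\varepsilon,
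\]
where $\varepsilon$ is the residue of $ep^i$ modulo $Q-1$. Distinct
pairs give distinct $\varepsilon$. Indeed, after exchanging the pairs
if necessary, a coincidence gives $ep^\rho\equiv e'\pmod{Q-1}$ with
$0\le\rho\le n/2$. As $e,e'<R$, this is an equality, and so $\rho=0$.

The $n$ digits of $\varepsilon$ are those of $e$, shifted cyclically.
Hence
\[
 \beta^\varepsilon=\prod_{j=0}^{2s}\phi_j^{p^j},\qquad
 \phi_j=\prod_{\nu=0}^{d-1}\bigl(\beta^{q^\nu}\bigr)^{\varepsilon_{j+(2s+1)\nu}},
\]
and $\phi_j$ is a monomial of degree $\lambda_j$ in the
$\beta^{q^\nu}$. By Lemma~\ref{lem:pairing}\ref{it:conjugates}, the
$\beta^{q^\nu}$ are $d$ independent linear forms in the $c_i$. Their
monomials of degree $\lambda_j$ are independent in $\cF_{\lambda_j}$.
For $\lambda_j=2$ this follows from
Lemma~\ref{lem:coefficients}\ref{it:quadric}, since $d=6$.
Lemma~\ref{lem:coefficients}\ref{it:basis} now shows that the functions
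$\beta^\varepsilon$ are linearly independent.
\end{proof}

\section{The polar part at the origin}\label{sec:polar}

We show that below the threshold only carry-free pairs occur. The
proof will end with the following fact about integers.

\begin{lemma}\label{lem:digits}
Let $\cN$ be a set of integers. Suppose that every $e\in\cN$ has the
form
\[
       e=m\delta+\theta B,\qquad 1\le\delta\le p-1,\quad 0<B<q-\theta,
\]
with $\delta,B\in\ZZ$, and that $e'=b(m\delta+B/q_0)$ lies in $\cN$ for
some $b\in\{1,p,\dots,q_0\}$. Then $\cN$ is empty.
\end{lemma}

\begin{proof}
Fix such a $b$ for each $e$, and mark the quantities attached to $e'$
by a prime. The number $A=Bb/q_0$ satisfies $0<A<(\theta-p)b$, and
\[
       \theta B'=m(\delta b-\delta')+A.
\]
If $\delta b<\delta'$, then $b=1$ and the right side is less than
$\theta-m<0$. Hence $\delta b\ge\delta'$. The integer
\[
       C=B'-(q_0-1)(\delta b-\delta')=\frac{\delta b-\delta'+A}{\theta}
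\]
therefore satisfies $0<C<b$. In particular $b\ge p$ for every
$e\in\cN$.

Suppose that $\cN$ is not empty, and choose $e$ with $\delta$ as large
as possible. Put $Z=\delta b-\delta'-C$. Then $0\le Z<(p-1)q_0$ and
$B'=q_0(\delta b-\delta')-Z$. Substituting this in
$\theta C'=\delta'b'-\delta''+B'b'/q_0$ gives
\[
       \delta bb'-\theta C'=\delta''+\frac{Zb'}{q_0}.
\]
The left side is a multiple of $pb'$. The right side is positive and
less than $b'+(p-1)b'=pb'$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:polar}
Let $\varphi:W_\lambda\to E\otimes\F_Q$ be a $G$-homomorphism, and
write
\[
       \xi=\pi\varphi(a_\lambda)=\sum_{(e,i)\in\cE}\xi_{e,i}[t^{-e}]_i,
       \qquad \xi_{e,i}\in\F_Q^\times .
\]
Assume that $e\le e_0$ for all $(e,i)\in\cE$, with strict inequality if
$p=2$ and $\lambda=0$. Then every pair in $\cE$ has weight $\lambda$
and is carry-free.
\end{proposition}

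\begin{proof}
The element $\sigma_c$ multiplies $\xi$ by $c^{-\lambda}$ and
$[t^{-e}]_i$ by $c^{-ep^i}$. So all pairs in $\cE$ have weight
$\lambda$. After subtracting $\xi_{e,i}\varphi_{e,i}$ from $\varphi$
for each carry-free pair, we may assume that no pair in $\cE$ is
carry-free. We must show that $\cE$ is empty.

We first check that $e<e_0$ also when $p=3$ and $\lambda=0$. In this
case $U$ fixes $\xi$, and every $e$ is a multiple of $q-1$. Since
$\theta+1$ is a break of $U$, some $u\in U$ satisfies
$u(t)=t(1+cf^{\theta+1}+O(f^{\theta+2}))$ with $c\ne0$. Recall that
$e_0=m(\theta+2)-1$. Thus $u-1$ kills $[t^{-e}]_i$ for
$e\le e_0-(q-1)$, and sends $[t^{-e_0}]_i$ to a nonzero multiple of
$[t^{-(m-1)}]_i$. The latter are distinct basis vectors for distinct
$i$, so $e_0$ does not occur.

For both values of $p$, all pairs in $\cE$ now satisfy
\begin{equation}\label{eq:range}
       e\le e_0,\qquad\text{and}\qquad e<e_0\ \text{ if }\lambda=0.
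\end{equation}
In the notation \eqref{eq:kappa} this gives $\kappa\le\theta-2$. By
\eqref{eq:expansion}, there are functions $\gamma_{e,l}$ on $U$ such
that
\begin{equation}\label{eq:uxi}
 u\xi=\sum_{(e,i)\in\cE}\ \sum_{0\le l<e/m}
       \xi_{e,i}\,\gamma_{e,l}(u)^{p^i}\,[t^{-(e-ml)}]_i ,
\end{equation}
and $\gamma_{e,l}=\binom el\alpha^l$ for $l<\theta$. Since
$u\xi=\pi\varphi(ua_\lambda)$, every coordinate of $u\xi$, as a
function of $u$, lies in $\cF_\lambda$.

Take any $(e,i)\in\cE$. Let $j$ be the least index with
$\kappa_j>\Lambda_j$, and put
\[
       \delta=\Lambda_j+1\le p-1,\qquad l=\delta p^j\le\kappa .
\]
Since $e\equiv\Lambda-\kappa\pmod q$, the $j$-th digit of $e$ is
$p+\Lambda_j-\kappa_j\ge\delta$. Thus $\binom el\not\equiv0\pmod p$ by
Lucas' theorem. Moreover,
\begin{equation}\label{eq:positive}
       e-ml\ge\Lambda+(q-1-m)l=\Lambda+(\theta-2)l>0.
\end{equation}
So \eqref{eq:uxi} has a term indexed by $(e,i,l)$, whose coefficient is
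a nonzero multiple of $\alpha^{\delta p^{j+i}}$. By
Lemma~\ref{lem:coefficients}\ref{it:missing} this function is not in
$\cF_\lambda$. Hence a different term $(e',i',l')$ involves the same
basis vector. By \eqref{eq:symbols}, this means that
\[
       e'-ml'=p^\rho(e-ml),\qquad i'+\rho\equiv i\pmod n
\]
for some $\rho\in\ZZ$.

Both pairs have weight $\lambda$, so $e'\equiv p^\rho e$, and therefore
$l'\equiv p^\rho l$, modulo $q-1$. Also $0\le l'<e_0/m<q-1$. It follows
that $l'=\delta b$ with $b\in\{1,p,\dots,p^{2s}\}$, and that
$p^\rho l=q^rl'$ for some $r\in\ZZ$. Thus
\begin{equation}\label{eq:partner}
       e'=l'\Bigl(m+q^r\,\frac{e-ml}{l}\Bigr).
\end{equation}

If $r=0$, then $e'=p^\rho e$. This forces $\rho=0$, and the two terms
coincide. If $r\ge1$, then \eqref{eq:positive} and \eqref{eq:e0} give
\[
       e'\ge m+q(\theta-2)+q\Lambda/l=e_0+q\Lambda/l,
\]
contrary to \eqref{eq:range}. Hence $r\le-1$, so $\rho<0$ and $p$
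divides $e-ml$. As $p\nmid e$, we get $j=0$ and
$\Lambda_0-\kappa\equiv e\equiv l=\Lambda_0+1\pmod p$. So
$\kappa\equiv-1\pmod p$, which improves the bound on $\kappa$ to
$\theta-1-p$. We conclude that
\begin{equation}\label{eq:small}
       e\le(q-1)(\theta-p)<m\theta
       \qquad\text{for every }(e,i)\in\cE .
\end{equation}

Applied to $e'$, this gives $l'<\theta$, so $b\le q_0$. Equation
\eqref{eq:partner} now reads
\[
       e'-m\delta b=q^rb\,(e-m\delta).
\]
The left side is a positive integer and $b(e-m\delta)<q_0q\theta=q^2$.
Hence $r=-1$, and $q/b$ divides $e-m\delta$. In particular
$e=m\delta+\theta B$ for a positive integer $B$, and
$e'=b(m\delta+B/q_0)$. By \eqref{eq:small},
$B<q(\theta-p)/\theta=q-\theta$. The set of integers $e$ occurring in
$\cE$ thus satisfies the hypothesis of Lemma~\ref{lem:digits}, and is
empty.
\end{proof}

\begin{proposition}\label{prop:vanishing}
One has $M_{e_*-1}=0$. In the Suzuki case, every simple submodule of
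$M_{e_*}\otimes\F_Q$ is trivial.
\end{proposition}

\begin{proof}
Let $\varphi:W_\lambda\to M_{e_0}\otimes\F_Q$ be a $G$-homomorphism. If
$p=2$ and $\lambda=0$, assume that its image lies in
$M_{e_0-1}\otimes\F_Q$. Both assertions follow if we show that
$\varphi=0$.

By Proposition~\ref{prop:polar} we can form
$\psi=\varphi-\sum\xi_{e,i}\varphi_{e,i}$, and $\pi\psi(a_\lambda)=0$.
Since $\pi$ commutes with $U$,
Lemma~\ref{lem:coefficients}\ref{it:span} gives $\pi\psi=0$. The image
of $\psi$ is $G$-stable and $G$ is transitive on $\tD$. So this image
lies in the span of the everywhere unramified classes, which are
constant.

If $\lambda=0$, then $\varphi=\psi$, and $\varphi=0$ because $M_{e_0}$
contains no nonzero constant class. If $\lambda\ne0$, then $\psi=0$,
because $G$ acts trivially on constants. For $P\in\tSig$ we then have
\[
       0=\ev_P\circ\varphi=\sum\xi_{e,i}\,\ev_P\circ\varphi_{e,i}.
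\]
By Proposition~\ref{prop:carry-free} the sum is empty, so $\varphi=0$.
\end{proof}

\section{The first wild extensions}\label{sec:wild}

Put
\[
       h=f^{-\theta}\bigl(f^{-(p-1)q}-f^{-(p-1)}\bigr).
\]
Let $h_1=h$ in the Suzuki case. In the Ree case let $h_1=h+h_2+h_2^q$,
where $h_2=f^{-\theta-1}(f^{-1}+f^{-q})$. Up to a power of $f$, the
function $h_1^q+h_1$ is the polynomial in $f^{q-1}$ from which
Timpanella \cite{Timpanella} builds a generator of the fixed field of
$G$. We verify directly the one property of it that we need.

\begin{lemma}\label{lem:relation}
The function $h_1^q+h_1$ vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Let $P\in\Sigma$. For $j\in\ZZ/d\ZZ$ put $x_j=x(P)^{q^j}$,
$f_j=x_{j+1}-x_j\ne0$ and $\mu_j=f_{j-1}^\theta$. Taking traces of $f$
and of \eqref{eq:curves} gives
\begin{equation}\label{eq:traces}
       \sum_jf_jx_j^{\nu q_0}=0\qquad(0\le\nu\le p-1).
\end{equation}
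Raising these relations to the power $\theta$ gives
$\sum_j\mu_jx_j^\nu=0$ for $\nu\le p-1$. Raising the one with $\nu=1$
to the power $p$ and summing by parts gives $\sum_j\mu_jx_j^p=0$. Hence
\begin{equation}\label{eq:moments}
       \sum_j\mu_j\phi(x_j)=0
       \qquad\text{for every polynomial $\phi$ of degree at most $p$}.
\end{equation}

Let $p=2$. Taking $\phi(T)=(T-x_0)(T-x_3)$ yields
\[
       f_0^{\theta+1}(f_1+f_2)+f_1^\theta f_2(f_0+f_1)=0.
\]
Division by $(f_0f_1)^{\theta+1}f_2$ gives the assertion.

Let $p=3$. For $I\subseteq\{1,\dots,6\}$ define, with $i,j$ running
through $I$,
\begin{gather*}
 T_{ij}=\mu_i\mu_j(x_j-x_i)^2(x_i-x_0)(x_4-x_j),\\
 S_I=\sum_{i,j}T_{ij},\qquad
 \Pi_I=\sum_{i<j}T_{ij},\qquad
 \Delta_I=\sum_{i<j}\mu_i\mu_j(x_j-x_i)^3 .
\end{gather*}
Since $T_{ji}=T_{ij}+(x_4-x_0)\mu_i\mu_j(x_j-x_i)^3$, we have
\[
       S_I=2\Pi_I+(x_4-x_0)\Delta_I .
\]
Take $I=\{1,2,3\}$ and $J=\{4,5,6\}$. Applying \eqref{eq:moments} in
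each of the two variables gives $S_I=S_J$. As $x_6=x_0$, the terms of
$S_J$ with $i>j$ vanish. So $S_J=\Pi_J$, and hence
$S_J=-(x_4-x_0)\Delta_J$. Therefore
\[
       2\Pi_I=-(x_4-x_0)(\Delta_I+\Delta_J).
\]
By \eqref{eq:moments}, the sum of $\mu_i\mu_j(x_j-x_i)^3$ over
$I\times J$ is minus the sum over $I\times I$, which is zero by
antisymmetry. Writing $(x_j-x_i)^3=f_i^3+\dots+f_{j-1}^3$, we get
\[
 \Delta_I+\Delta_J=\Delta_{I\cup J}
 =-\sum_{l=1}^5f_l^3(x_l^\theta-x_0^\theta)^2
 =-\Bigl(\sum_{l=0}^5f_l(x_l^{q_0}-x_0^{q_0})^2\Bigr)^3=0
\]
by \eqref{eq:traces}. Thus $\Pi_I=0$. After division by
$f_0f_1^2f_2^2f_3(f_0f_1f_2)^\theta$, this equation becomes
\[
 f_2^{-\theta-1}(f_2^{-1}+f_3^{-1})
 +f_1^{-\theta}(f_1^{-1}+f_2^{-1})^2
 +f_0^{-\theta}f_1^{-1}(f_0^{-1}+f_1^{-1})=0.
\]
The left side is $h_1(P)^q+h_1(P)$, because
\[
 h_1(P)=f_0^{-\theta}f_1^{-1}(f_0^{-1}+f_1^{-1})
        +f_1^{-\theta-1}(f_1^{-1}+f_2^{-1}). \qedhere
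\]
\end{proof}

\begin{proposition}\label{prop:wild}
Choose $\epsilon\in\F_{q^2}^\times$ with $\epsilon^q=-\epsilon$. The
equation
\[
       \eta^q-\eta=\epsilon h
\]
defines an abelian extension of $K$ of degree $q$ and conductor
$(\theta+p)(D-P_\infty)$, in which $\Sigma$ splits completely.
\end{proposition}

\begin{proof}
Let $P\in\Sigma$. Lemma~\ref{lem:relation} gives
$\epsilon h_1(P)\in\F_q$. In the Ree case
$\epsilon h_1-\epsilon h=\epsilon h_2-(\epsilon h_2)^q$. So in both
cases
\[
 \Tr_{\F_Q/\F_q}\bigl(\epsilon h(P)\bigr)
 =\Tr_{\F_Q/\F_q}\bigl(\epsilon h_1(P)\bigr)=d\,\epsilon h_1(P)=0,
\]
since $p\mid d$. Hence $P$ splits completely.

The extension corresponds to the Artin--Schreier classes of
$c\epsilon h$, $c\in\F_q$. The poles of $h$ are the affine points of
$D$, where $f$ is a local parameter. The term $f^{-\theta-(p-1)q}$ is
the $\theta$-th power of a function of pole order $1+(p-1)q_0$. The
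other term has the larger pole order $\theta+p-1$, which is prime to
$p$. So for every $c\ne0$ the break at these points is $\theta+p-1$.
This gives the degree and the conductor.
\end{proof}

In the Suzuki case there is an extension of $\tK$ with a slightly
smaller break.

\begin{proposition}\label{prop:tau}
Let $p=2$ and let $\tau$ be as in \eqref{eq:tau}. The functions
$c\tau$, $c\in\F_Q$, give $Q$ distinct classes in $M_{e_*}$.
\end{proposition}

\begin{proof}
Since $m(\theta+1)=q(\theta-1)+1$ and $m(q+\theta+1)=q^2+1$, we have
\[
 \tau=t^{q-1}\bigl(1+f^{1-q}+f^{(1-q)(\theta+1)}+f^{(1-q)(q+\theta+1)}\bigr)
     =t^{q-1}f^{\theta+1}(h^q+h).
\]
So $\tau$ vanishes on $\tSig$. Its pole divisor is $(q-1)R\tD$. From
$g=q_0(q-1)$ and \eqref{eq:divf} we get $|\tSig|=m|\Sigma|=(q-1)RN$.
Hence the zero divisor of $\tau$ is the sum of the places of $\tSig$.
It follows that $G$ acts on $\tau$ through a character, and so fixes
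it.

Above $P_0$, the three polar terms of \eqref{eq:tau} reduce modulo
$\wp$ to terms of odd pole orders $(q-1)(q_0-1)$, $e_*$ and $q-1$. Thus
for $c\ne0$ the class of $c\tau$ has break $e_*$ there. By invariance
it has the same break at every place of $\tD$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We use two standard facts about upper ramification breaks
\cite[Chs.~IV and~XV]{Serre}. The breaks of an abelian extension are
integers, and for $k\ge1$ its conductor exponent is at most $k$ exactly
when they are all smaller than $k$. Also, since $\tK/K$ is tamely
ramified of index $m$ along $D$, passing from a Galois extension $F/K$
to $F\tK/\tK$ multiplies the positive breaks along $D$ by $m$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Proposition~\ref{prop:vanishing} and \eqref{eq:reduction} give
$\tL_{e_*}=\tK$. In the Suzuki case $\tL_{e_*+1}\ne\tK$ by
Proposition~\ref{prop:tau}. In the Ree case the extension of
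Proposition~\ref{prop:wild} gives a nontrivial extension of $\tK$ with
break $m(\theta+2)=e_*$, so again $\tL_{e_*+1}\ne\tK$. This proves
\ref{it:threshold}.

For \ref{it:jump}, let $p=2$. For $\chi\in M_{e_*}$ let
$\ell(\chi)\in\F_Q$ be the coefficient of $t^{-e_*}$ in $\pi(\chi)$.
An element of the stabilizer of $P_0$ sends $t$ to $ct+\cdots$ with
$c\in\F_q^\times$. As $q-1$ divides $e_*$, it does not change $\ell$.
So
\[
       \chi\longmapsto\bigl(\sigma(P_0)\mapsto\ell(\sigma^{-1}\chi)\bigr)
\]
is an additive $G$-map from $M_{e_*}$ to the $\F_Q$-valued functions on
$D$. It is injective, because $M_{e_*-1}=0$. Hence
$M_{e_*}\otimes\F_Q$ embeds in a sum of copies of the permutation
module $\F_Q[D]$.

The stabilizer of $P_\infty$ fixes $a_0$ and $a_{q-1}$, so $\F_Q[D]$
maps onto $W_0\oplus W_{q-1}$. Both have dimension $R+1$, so $\F_Q[D]$
is semisimple. By Proposition~\ref{prop:vanishing}, $G$ acts trivially
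on $M_{e_*}$. The functions above are therefore constant, and
$|M_{e_*}|\le Q$. By Proposition~\ref{prop:tau}, the group $M_{e_*}$
consists of the classes of the $c\tau$.

Since $\tL_{e_*}=\tK$, the group $\Gal(\tL_{e_*+1}/\tK)$ is generated
by the images of the local unit groups of level $e_*$ along $\tD$. The
units of level $e_*+1$ act trivially, so this group has exponent $p$.
Thus $\tL_{e_*+1}$ is the compositum of the extensions
$\wp(\eta)=c\tau$. This is the extension $\eta^Q+\eta=\tau$, of degree
$Q=q^4$.

Let $F$ be as in \ref{it:solvable}. The extension $F\tK/\tK$ is
solvable, unramified outside $\tD$ and split at $\tSig$, and its breaks
are smaller than $e_*$. Its largest abelian subextension lies in
$\tL_{e_*}=\tK$. Hence $F\tK=\tK$. On the other hand, $\tL_{e_*+1}/K$
is a solvable Galois extension with breaks at most $e_*/m$. It is
unramified outside $D$, split at $\Sigma$, and not contained in $\tK$.
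\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound in the statement is $\theta+p-1$ in both cases. If
$k\ge\theta+p$, then $L_k$ contains the wildly ramified extension of
Proposition~\ref{prop:wild}, so $L_k\ne\tK$.

If $k\le\theta+p-1$, the breaks of $L_k/K$ are at most $\theta+p-2$. We
have
\[
 m\theta=\theta+q(\theta-2)<e_*\quad(p=2),\qquad
 m(\theta+1)<m(\theta+2)=e_*\quad(p=3).
\]
Theorem~\ref{thm:cover}\ref{it:solvable} gives $L_k\subseteq\tK$, and
hence $L_k=\tK$.
\end{proof}

\section{A remark on larger moduli and other groups}

Theorem~\ref{thm:main} identifies the ray class field for every modulus
between $D$ and $(\theta+p-1)D$, whether or not its coefficients are
equal. Beyond that range, Proposition~\ref{prop:wild} shows that $q$
divides $[L_{\theta+p}:\tK]$, but we have not determined this degree.
The proof of Theorem~\ref{thm:cover}\ref{it:solvable} shows, without
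assuming solvability, that $\Gal(F\tK/\tK)$ is a perfect group. We do
not know whether it must be trivial.

\end{document}
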